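\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title{Linear Hyperplanes Missing a Layer of the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic maximum number of $(0,1)$-vectors in a linear subspace of $\R^n$ containing no $(0,1)$-vector of weight $w$, for all $w$ with $n-w\to\infty$. This answers asymptotically a question of Ahlswede, Aydinian and Khachatrian. Once $n-w$ exceeds an absolute constant, we also find the exact maximum and the unique extremal example for every odd $w$ and for every $w\geq 4n/5$.
\end{abstract}

\section{Introduction}

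Many problems of extremal set theory have versions in which the constraint is placed on the linear span of a family. A systematic study of these was begun by Ahlswede, Aydinian and Khachatrian \cite{AAKsurvey}.

One source of such problems is the security of statistical databases. A database holds $n$ real numbers and releases the sums of certain subsets of them. A user can then work out exactly those subset sums whose indicator vectors lie in the span of the released ones. Miller, Roberts and Simpson \cite{MRS} showed that at most $\binom{n}{\lfloor n/2\rfloor}$ sums can be released without disclosing any single entry; see also Griggs \cite{Griggs}. Protecting every sum of $w$ entries instead leads to the following.

\begin{question}\label{q.main}
For $1\le w\le n$, how many $(0,1)$-vectors can lie in a linear subspace of $\R^n$ that contains no $(0,1)$-vector of weight $w$?
\end{question}

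We write $F(n,w)$ for the answer. Such a subspace extends to a hyperplane through the origin with the same $(0,1)$-vectors. So $F(n,w)$ is also the largest number of zero-sum subsequences in a sequence of $n$ reals that has none of length $w$.

Question \ref{q.main} was studied by Ahlswede, Aydinian and Khachatrian \cite{AAKunres}. They solved the version for affine hyperplanes, but found hyperplanes through the origin to be harder, and obtained only partial results for them. In a companion paper \cite{AAKres} they counted only vectors of one fixed weight, and solved that problem for large $n$.

The answer depends on both the size and the arithmetic of $w$. Throughout, we set
\[
t=n-w,\qquad M=\min\big\{2t,\ \max\{t,2w\}\big\},
\]
and let $d$ be the least positive integer not dividing $w$.

\begin{theorem}\label{t.asym}
As $t\to\infty$, uniformly in $w\geq1$,
\[
F(n,w)=(1+o(1))\sqrt{\frac2\pi}\cdot\frac{2^n}{\sqrt{\min\{(d-1)n,\ 4M\}}}.
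\]
\end{theorem}

Since $M\leq n$, the term $(d-1)n$ matters only when $d\le4$. Thus the arithmetic of $w$ enters only through its residue modulo $12$.

In many cases we can remove the error term. Write
\[
G(n,t)=\left(\binom{2t+1}{t}+1\right)2^{n-2t-2}.
\]
For $n\geq2t+2$, this counts the $(0,1)$-solutions of
\begin{equation}\label{e.spike}
x_1+\dots+x_{2t+1}=t\,x_{2t+2},
\end{equation}
each of which has at least $t+1$ zeros. Similarly, $\binom n{\lfloor n/2\rfloor}$ counts the $(0,1)$-solutions of
\begin{equation}\label{e.even}
x_1+\dots+x_{\lceil n/2\rceil}=x_{\lceil n/2\rceil+1}+\dots+x_n,
\end{equation}
each of which has even weight.

\begin{theorem}\label{t.exact}
There is an absolute constant $t_0$ such that whenever $t\geq t_0$,
\[
F(n,w)=
\begin{cases}
\binom{n}{\lfloor n/2\rfloor} & w\text{ odd and }n\leq 8t+8,\\[2pt]
G(n,t) & w\text{ odd and }n\geq 8t+9,\\[2pt]
G(n,t) & w\text{ even and }n\geq 5t.
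\end{cases}
\]
Up to permuting coordinates, the only extremal hyperplane is \eqref{e.even} in the first case and \eqref{e.spike} in the other two.
\end{theorem}

Our contribution is the upper bounds, and we claim no priority for the constructions. We do not find the exact value for even $w<4n/5$, and neither theorem covers bounded $t$. We return to this in Section \ref{s.conc}.

The proofs use Littlewood--Offord theory. In Section \ref{s.asym}, following the method of Hal\'asz \cite{Halasz}, we show that almost all coefficients of an extremal hyperplane are small integers after rescaling. If these nearly cancel, they produce zero-sum sets of almost every size in an arithmetic progression, which explains the term $(d-1)n$. If not, a very large coefficient is needed to balance them. This costs a factor of $2$ and explains the term $4M$. In Section \ref{s.exact} we analyse near-equality, and use the LYM inequality to obtain Theorem \ref{t.exact}.

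\section{Preliminaries, Notation}

For a real vector $\bc$, let $X(\bc)$ be the sum of a uniformly random subset of its entries. For $\ba\in\R^n$, let $Z(\ba)$ be the family of \emph{zero-sum} sets $S\subseteq[n]$, meaning those with $\sum_{i\in S}a_i=0$. Put
\[
p(\ba)=2^{-n}|Z(\ba)|=\Pr(X(\ba)=0).
\]
We call $\ba$ \emph{admissible} if no zero-sum set has size $w$, and \emph{extremal} if also $|Z(\ba)|=F(n,w)$.

The vectors $\ba'$ with $Z(\ba')=Z(\ba)$ form a nonempty open subset of a rational subspace, so one of them has integer entries. Moreover, \eqref{e.spike} and \eqref{e.even} are spanned by their $(0,1)$-vectors. It is therefore enough to consider integer vectors, even for the uniqueness statement.

We write $\|x\|$ for the distance from $x$ to $\Z$, and note that $|\cos\pi x|\le e^{-2\|x\|^2}$. Set
\[
\gamma=\sqrt{2/\pi},\qquad b(j)=2^{-j}\binom j{\lfloor j/2\rfloor}.
\]
The sequence $b(j)$ is nonincreasing, and Stirling's formula gives
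\begin{equation}\label{e.b}
b(2m-1)=b(2m)=\frac{\gamma}{\sqrt{2m+\frac12+O(1/m)}}.
\end{equation}

We begin with the antichain argument of Erd\H{o}s \cite{Erdos}.

\begin{lemma}\label{l.erdos}
Let $\bc$ consist of $j$ nonzero reals.
\begin{enumerate}
\item[(i)] If $J$ is an interval of length less than $\min|c_i|$, then $\Pr(X(\bc)\in J)\le b(j)$. If $J$ is a point and equality holds, then all $|c_i|$ are equal.
\item[(ii)] Suppose the $c_i$ are integers, and the negative ones sum to $-N$. If $k,\lambda$ are integers with $k+N\le\lambda$ and $1\le\lambda\le j/2$, then $\Pr(X(\bc)=k)\le2^{-j}\binom j\lambda$. If equality holds, then all $|c_i|$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each set being counted by its symmetric difference with $\{i:c_i<0\}$, and replace each $c_i$ by $|c_i|$. This adds the same number $N$ to every sum, so the new sets form an antichain.

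Part (i) now follows from Sperner's theorem. In (ii) the new sets have size at most $k+N\le\lambda$, so the bound follows from the LYM inequality (see \cite{Bollobas}). In both parts, equality makes the antichain a complete level. Its members have equal sums, so the $|c_i|$ are equal.
\end{proof}

We will quote two further estimates for a vector $\bc$ of $j$ nonzero reals. In both, $C$ is an absolute constant. The first is due to Hal\'asz \cite{Halasz}:
\begin{equation}\label{e.halasz}
\max_x\Pr(X(\bc)=x)\le C j^{-5/2}\cdot\#\{(i,i'):|c_i|=|c_{i'}|\}.
\end{equation}
The second is a case of the Kolmogorov--Rogozin inequality \cite{Rogozin}: if $J$ is an interval of length $L>0$, then
\begin{equation}\label{e.kr}
\Pr(X(\bc)\in J)\le CL\Big(\sum_i\min\{c_i^2,L^2\}\Big)^{-1/2}.
\end{equation}

We also need a local limit theorem of a standard kind.

\begin{lemma}\label{l.llt}
Let $\bc$ run through a sequence of vectors of $j\to\infty$ nonzero integers, and put $T=\sum c_i$ and $V=\sum c_i^2$. Suppose that $V=O(j)$ and $\max|c_i|=o(\sqrt j)$. Suppose also that, for a fixed positive integer $q$,
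\begin{itemize}
\item $\Omega(j)$ of the entries equal $\pm q$;
\item for each prime $r\mid q$, the number of entries not divisible by $r$ tends to infinity.
\end{itemize}
Then, uniformly in $x\in\Z$,
\[
\Pr(X(\bc)=x)=\frac{\gamma}{\sqrt V}\Big(e^{-2(x-T/2)^2/V}+o(1)\Big).
\]
\end{lemma}

\begin{proof}
By Fourier inversion,
\[
\Pr(X(\bc)=x)=\int_{-1/2}^{1/2}e^{2\pi i(T/2-x)\theta}\prod_{\ell}\cos(\pi c_\ell\theta)\,d\theta.
\]
The entries $\pm q$ bound the integrand by $e^{-\Omega(j\|q\theta\|^2)}$. Fix a large $A$. The points further than $A/\sqrt j$ from $\frac1q\Z$ then contribute at most $\varepsilon(A)/\sqrt j$, where $\varepsilon(A)\to0$ as $A\to\infty$.

Suppose $\theta$ is within $A/\sqrt j$ of a nonzero element of $\frac1q\Z/\Z$, and let $r$ be a prime dividing the order of that element. Every entry not divisible by $r$ has $\|c_\ell\theta\|\geq1/q-o(1)$. So the integrand is $o(1)$, and these points contribute $o(1/\sqrt j)$.

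Finally, for $|\theta|\le A/\sqrt j$ the product of cosines is $(1+o(1))e^{-\pi^2V\theta^2/2}$. Integrating and letting $A\to\infty$ proves the lemma.
\end{proof}

This already gives the lower bound in Theorem \ref{t.asym}.

\begin{lemma}\label{l.lower}
As $t\to\infty$,
\[
2^{-n}F(n,w)\geq\frac{\gamma-o(1)}{\sqrt{\min\{(d-1)n,4M\}}}.
\]
\end{lemma}

\begin{proof}
For the term $(d-1)n$ we may assume $d\le4$. Let $\ba$ have $\lfloor n/d\rfloor$ entries equal to $1-d$, and the rest equal to $1$. All entries are $1$ modulo $d$, so every zero-sum set has size divisible by $d$, and $\ba$ is admissible. Lemma \ref{l.llt} applies with $q=1$, $T=O(1)$ and $V=(d-1)n+O(1)$, and gives the required value of $p(\ba)$.

For the term $4M$, let $\ba$ consist of $m$ ones, one entry $-k$ with $1\le k\le m$, and $z=n-m-1$ zeros. Then
\[
p(\ba)=2^{-m-1}\left(\binom mk+1\right),
\]
and the zero-sum sets have sizes in $[0,z]\cup[k+1,k+1+z]$. So $\ba$ is admissible provided that $m\geq t$, and either $k\geq w$ or $k<m-t$.

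If $w\geq t+2$, take $m=2t+1$ and $k=t$. Otherwise take
\[
m=\min\{\max\{t,2w\},\,n-1\},\qquad k=\max\{w,\lfloor m/2\rfloor\}.
\]
Both choices are admissible, with $|m-M|\le1$ and $|k-m/2|\le1$. Hence $p(\ba)=(\gamma+o(1))/\sqrt{4M}$.
\end{proof}

Now let $\ba$ be admissible, with $s$ nonzero entries. A zero-sum subset of its support can be padded with up to $n-s$ zero entries, and $w-(n-s)=s-t$. Therefore
\begin{equation}\label{e.window}
\text{no zero-sum subset of the support has size in }[s-t,\,w].
\end{equation}

\begin{lemma}\label{l.support}
If $\ba$ is extremal and $t\to\infty$, then
\[
t<s=O(t),\qquad p(\ba)=\Omega(1/\sqrt s),\qquad s\geq M-o(t).
\]
\end{lemma}

\begin{proof}
Applying \eqref{e.window} to the empty set gives $s>t$. Since $M\le2t$, Lemma \ref{l.lower} gives $p(\ba)=\Omega(1/\sqrt t)$. Together with $p(\ba)\le b(s)$, this proves the first two assertions.

Suppose that $s\le M-\varepsilon t$ for a fixed $\varepsilon>0$. Then $M>t$, so $M=2\min\{t,w\}$, and $[s-t,w]$ contains every number within $\varepsilon t/2$ of $s/2$. By \eqref{e.window} and Hoeffding's inequality, $p(\ba)=e^{-\Omega(t)}$. This is a contradiction.
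\end{proof}

\section{Asymptotic Proofs}\label{s.asym}

Both theorems will be proved by considering a sequence of counterexamples with $t\to\infty$. We may therefore pass to subsequences freely.

Our first lemma shows that Lemma \ref{l.llt} applies to almost all of an extremal vector. Its second step is the level-set argument of Hal\'asz \cite{Halasz}.

\begin{lemma}\label{l.core}
Let $\ba$ run through a sequence of integer vectors with $s\to\infty$ nonzero entries and $p(\ba)=\Omega(1/\sqrt s)$. After rescaling the vectors and passing to a subsequence, the following hold.
\begin{enumerate}
\item[(i)] All but $o(s)$ of the nonzero entries form a vector, the \emph{core}, satisfying the hypotheses of Lemma \ref{l.llt}.
\item[(ii)] A fixed number $h\geq0$ of the entries, the \emph{large} ones, satisfy $|a_i|/\sqrt s\to\infty$. The other nonzero entries, the \emph{small} ones, satisfy $\sum a_i^2=O(s)$.
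\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: A popular value.} By \eqref{e.halasz}, there is a positive integer $g$ such that $m=\Omega(s)$ entries equal $\pm g$. Write $X(\ba)=B+R$, where $B$ is the contribution of these entries. Conditioning on $R$ gives $p(\ba)\le b(m)\Pr(g\mid R)$. So $\Pr(g\mid X(\ba))\geq\delta$ for a fixed $\delta>0$.

\textbf{Step 2: Almost all entries are integers after rescaling.} For $x\in\Z/g\Z$ put
\[
\nu(x)=\Big(\sum_i\|a_ix/g\|^2\Big)^{1/2}.
\]
This function is even and subadditive. Fourier inversion modulo $g$ gives
\[
\delta\le\frac1g\sum_xe^{-2\nu(x)^2}.
\]
Hence, for a constant $K$, the set $A=\{x:\nu(x)\le K\}$ has size at least $\delta g/2$.

Let $H$ be the subgroup generated by $A$, and let $q\le2/\delta$ be its index. Along a shortest path in the Cayley graph of $H$ with generators $A$, the translates of $A$ at every third vertex are disjoint. So every element of $H$ is a sum of at most $6/\delta$ elements of $A$, and $\nu=O(1)$ on $H$.

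If $qa_i/g\notin\Z$, then $\cos(2\pi a_ix/g)$ has mean zero on $H$. Since $1-\cos2\pi y\le2\pi^2\|y\|^2$, the mean of $\|a_ix/g\|^2$ on $H$ is then at least $1/(2\pi^2)$. So there are only $O(1)$ such $i$.

Multiply $\ba$ by $q/g$, and pass to a subsequence on which $q$ is constant. Now $\Omega(s)$ entries equal $\pm q$, and all but $O(1)$ entries are integers. Suppose that for some prime $r\mid q$ the number of entries outside $r\Z$ is bounded along a subsequence. Then we pass to that subsequence and divide $\ba$ and $q$ by $r$. After finitely many such steps, the number of entries outside $r\Z$ tends to infinity for each prime $r\mid q$.

\textbf{Step 3: The sizes of the entries.} For a sufficiently large constant $L$, every value further than $L\sqrt s$ from $\E B$ is taken by $B$ with probability at most $p(\ba)/2$. Hence
\[
\Pr\big(|R+\E B|\le L\sqrt s\big)\geq \frac{p(\ba)}{2b(m)}=\Omega(1).
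\]
Applying \eqref{e.kr} to $R$, and then restoring the entries $\pm q$, we find a constant $K'$ with
\[
\sum_i\min\{a_i^2,s\}\le K's.
\]
In particular, at most $K'$ entries exceed $\sqrt s$ in absolute value. Pass to a subsequence on which each of the $\lfloor K'\rfloor$ largest ratios $|a_i|/\sqrt s$ converges in $[0,\infty]$. This gives (ii).

For (i), let the core consist of the nonzero integer entries with $|a_i|\le\varepsilon\sqrt s$. This omits at most $K'/\varepsilon^2+O(1)$ nonzero entries. If $\varepsilon\to0$ slowly enough, all the hypotheses of Lemma \ref{l.llt} hold.
\end{proof}

For the rest of this section and the next, $\ba$ runs through a sequence of extremal vectors with $t\to\infty$, normalised as in Lemma \ref{l.core}. Let $T$ be the sum of the core entries and $V$ the sum of their squares, so that
\[
s-o(s)\le V=O(s).
\]
Let $Y$ be the contribution to $X(\ba)$ of the entries outside the core. Conditioning on $Y$, we obtain from Lemma \ref{l.llt} that
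\begin{equation}\label{e.p}
p(\ba)=\frac{\gamma}{\sqrt V}\big(\E f(Y)+o(1)\big),
\qquad\text{where } f(y)=\mathbf 1_{\{y\in\Z\}}\,e^{-2(y+T/2)^2/V}.
\end{equation}
By Cauchy--Schwarz, the absolute values of the small entries outside the core sum to $o(s)$.

Replacing $\ba$ by $-\ba$ if necessary, we may assume that $T/s$ converges to a nonnegative limit. Call the sequence \emph{balanced} if this limit is zero, and \emph{unbalanced} otherwise.

\begin{lemma}\label{l.bal}
In the balanced case, along a subsequence, there is a fixed integer $e\geq2$ such that
\[
e\nmid w,\qquad n-s\le e-2,\qquad p(\ba)\le\frac{\gamma+o(1)}{\sqrt{(e-1)n}}.
\]
\end{lemma}

\begin{proof}
Since $V=O(s)$, we may assume that a uniformly random core entry converges in distribution, with convergence of means, to a random nonzero integer $\xi$. Then $\E\xi=0$, and $\E\xi^2\le\liminf V/s$ by Fatou's lemma.

Let $u$ be the least positive value of $\xi$, and $-v$ its greatest negative value. Put $e=u+v$. Since $(\xi-u)(\xi+v)\geq0$, we have
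\[
\E\xi^2\geq uv\geq e-1.
\]
So \eqref{e.p} gives $p(\ba)\le(\gamma+o(1))/\sqrt{(e-1)s}$, and it remains to prove the first two assertions.

We claim that, for each fixed $\varepsilon>0$, eventually every multiple of $e$ in $[0,(1-\varepsilon)s]$ is the size of a zero-sum subset of the core.

Choose a constant integer $K\geq e$ with $V/K\le\varepsilon s/3$. Discard the core entries with $|a_i|>K$, whose absolute values sum to at most $V/K$. Next set aside $2K$ disjoint \emph{short blocks}, each consisting of $v$ copies of $u$ and $u$ copies of $-v$. From the remaining entries, remove \emph{long blocks} for as long as possible, where a long block consists of $ey$ copies of $x$ and $ex$ copies of $-y$ for some $1\le x,y\le K$. Every block is zero-sum. Short blocks have size $e$, and each long block has size a multiple of $e$ that is at most $2Ke$.

When the process stops, at most $eK^2$ entries of one of the two signs are left. The sum of all the entries left has absolute value at most $|T|+V/K$. So at most $|T|+V/K+eK^3$ entries of the other sign are left. As $T=o(s)$, the long blocks cover at least
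\[
s-2V/K-o(s)\geq(1-\varepsilon)s
\]
coordinates. To reach a given multiple of $e$, take long blocks until the shortfall is less than $2Ke$, and finish with short blocks. This proves the claim.

By Lemma \ref{l.support}, we have $0<s-t\le(1-\Omega(1))s$. So the claim applies to the least multiple of $e$ that is at least $s-t$. By \eqref{e.window}, this multiple exceeds $w$. Thus the $n-s+1$ consecutive integers in $[s-t,w]$ include no multiple of $e$, which proves both assertions.
\end{proof}

\begin{lemma}\label{l.unbal}
In the unbalanced case, $\E f(Y)\le\frac12+o(1)$. If $\E f(Y)\to\frac12$, then $h\in\{1,2\}$, every large entry equals $-T/2+o(s)$, and eventually all entries are integers.
\end{lemma}

\begin{proof}
Write $Y=Y_1+Y_2$, where $Y_1$ is the contribution of the large entries. Then $Y_2$ has mean $o(s)$ and variance $O(s)$. Choose $L=o(s)$ with $L/\sqrt s\to\infty$, such that every large entry has absolute value greater than $2L$. Let $J$ be the interval of length $2L$ centred at $-T/2-\E Y_2$. Since $T=\Omega(s)$, we have $0\notin J$.

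By Chebyshev's inequality, $|Y_2-\E Y_2|\le L/2$ with probability $1-o(1)$. If this holds and $Y_1\notin J$, then $f(Y)=o(1)$. Therefore
\begin{equation}\label{e.J}
\E f(Y)\le\Pr(Y_1\in J\text{ and }Y\in\Z)+o(1).
\end{equation}
The probability here is zero if $h=0$. Otherwise it is at most $b(h)\le\frac12$, by Lemma \ref{l.erdos}(i).

Now suppose $\E f(Y)\to\frac12$. Since $b(3)=\frac38$, we have $h\in\{1,2\}$, and exactly half of the subsets of the large entries have sum in $J$. The empty set is not among them, and no two of them differ in just one element. So they are the singletons, and every large entry lies in $J$.

If some entry were not an integer, the probability in \eqref{e.J} would be at most $\frac14$. For a small entry, this follows by conditioning on all other coordinates. If the small entries are all integers, it follows because the singleton of a non-integer large entry contributes nothing.
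\end{proof}

\begin{proof}[Proof of Theorem \ref{t.asym}]
The lower bound is Lemma \ref{l.lower}. If the upper bound failed, it would fail by a fixed factor along a sequence of extremal vectors, which we may take to be balanced or unbalanced.

In the balanced case, the integer $e$ of Lemma \ref{l.bal} satisfies $e\geq d$, so $p(\ba)\le(\gamma+o(1))/\sqrt{(d-1)n}$. In the unbalanced case, Lemma \ref{l.support} gives $V\geq(1-o(1))M$. Then \eqref{e.p} and Lemma \ref{l.unbal} give $p(\ba)\le(\gamma+o(1))/\sqrt{4M}$. Either way we have a contradiction.
\end{proof}

\section{Exact Proofs}\label{s.exact}

The work in Theorem \ref{t.exact} lies in the unbalanced case. Note that
\begin{equation}\label{e.G}
2^{-n}G(n,t)=\tfrac12\,b(2t+1)+2^{-2t-2}.
\end{equation}
Several different hyperplanes attain the first term, so we will have to keep track of the second.

\begin{lemma}\label{l.spike}
Suppose the sequence is unbalanced and $w\geq\frac52t$. Then eventually $\ba$ consists of $2t+1$ ones, one entry $-t$, and zeros.
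\end{lemma}

\begin{proof}
Here $M=2t$. The hyperplane \eqref{e.spike} is available, so $p(\ba)\geq2^{-n}G(n,t)$. Comparing this with \eqref{e.p} and Lemmas \ref{l.support} and \ref{l.unbal}, we find that
\[
s=2t+o(t),\qquad V=2t+o(t),\qquad \E f(Y)\to\tfrac12.
\]
In particular, the second part of Lemma \ref{l.unbal} applies. Also $s\le w$, so \eqref{e.window} says that
\begin{equation}\label{e.omit}
\text{every zero-sum set omits at least $t+1$ nonzero entries.}
\end{equation}

We first show that almost all small entries equal $1$. The sum of $a_i^2-1$ over the core is $o(t)$. It follows that the absolute values of all the small entries other than $\pm1$ sum to $o(t)$. Let $\alpha$ and $\beta$ count the entries $1$ and $-1$, so that
\[
\alpha+\beta=2t+o(t),\qquad \alpha-\beta=T+o(t).
\]
Let $-k$ be a large entry. Then $k=T/2+o(t)$, so $k+\beta=t+o(t)$. This is at most $\alpha$, because $T=\Omega(t)$. So there is a zero-sum set consisting of $-k$, all the entries $-1$, and $k+\beta$ ones. It omits $t-\beta+o(t)$ nonzero entries, and so $\beta=o(t)$ by \eqref{e.omit}. Thus $T=2t+o(t)$, and every large entry is $-t+o(t)$.

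Let $j$ be the number of small entries, and let $r$ of them be negative. Write $P$ for the sum of the positive small entries and $-N$ for the sum of the negative ones. Then $j$, $P$ and $\alpha$ are all $2t+o(t)$, while $r\le N=o(t)$.

For a large entry $-k$, consider the zero-sum set consisting of $-k$, all the negative small entries, and $k+N$ ones. It omits $(j-r)-(k+N)$ positive entries and $h-1$ large entries. So \eqref{e.omit} gives
\begin{equation}\label{e.k}
k+N\le j-r-t+h-2.
\end{equation}

Let $Q(x)$ be the probability that a random subset of the small entries has sum $x$. This sum has mean $t+o(t)$, and the squares of the small entries sum to $O(t)$. By Hoeffding's inequality, zero-sum sets containing no large entry or two large entries contribute only $e^{-\Omega(t)}$ to $p(\ba)$. Since $p(\ba)>\frac12b(2t+1)$, some large entry $-k$ satisfies
\begin{equation}\label{e.Q}
Q(k)\geq\big(1-e^{-\Omega(t)}\big)\,b(2t+1).
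\end{equation}
Now $Q(k)\le b(j)$, while $b(2t+3)=\frac{2t+3}{2t+4}\,b(2t+1)$. Hence
\[
j\le2t+2.
\]

\textbf{Case 1: There are two large entries $-k$ and $-k'$.}
We have $P-k-k'=o(t)$. If this number were nonnegative, we could take both large entries and all the positive entries except $P-k-k'$ ones. This zero-sum set would contradict \eqref{e.omit}. So, using \eqref{e.k},
\[
j-r\le P<k+k'\le2(j-r-t-N),
\]
which gives $j-r\geq2t+2N+1$. As $j\le2t+2$, we conclude that $N=0$ and $j\geq2t+1$. In particular $Q(0)=2^{-j}$ and $Q(k+k')=0$. Therefore
\[
p(\ba)=\tfrac14\big(Q(k)+Q(k')+2^{-j}\big)\le\tfrac12\,b(2t+1)+2^{-2t-3}.
\]
This is smaller than \eqref{e.G}, a contradiction.

\textbf{Case 2: There is one large entry $-k$.}
By \eqref{e.k}, Lemma \ref{l.erdos}(ii) applies with $\lambda=j-r-t-1\le j/2$. It gives
\begin{equation}\label{e.lym}
Q(k)\le2^{-j}\binom{j}{t+1+r}.
\end{equation}
Put $\phi(i)=2^{-i}\binom i{t+1}$ for $i\geq t+1$. Then
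\[
\frac{\phi(i+1)}{\phi(i)}=\frac{i+1}{2(i-t)}.
\]
So $\phi(2t+1)=\phi(2t+2)=b(2t+1)$, while $\phi(i)\le\frac{2t}{2t+1}\,b(2t+1)$ for $i\le2t$. Also, if $r\geq1$, the right side of \eqref{e.lym} is at most $\frac{t+1}{t+2}\,\phi(j)$. Thus \eqref{e.Q} forces $r=0$ and $j\geq2t+1$, and
\[
p(\ba)=\tfrac12\big(Q(k)+2^{-j}\big)\le\tfrac12\,b(2t+1)+2^{-j-1}.
\]
Comparing with \eqref{e.G}, we must have $j=2t+1$, with equality in \eqref{e.lym}. By Lemma \ref{l.erdos}(ii), the small entries are all equal, and so all equal to $1$. Finally, $Q(k)=b(2t+1)$ and $k\le t$ together give $k=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exact}]
We first compare the two candidates. By \eqref{e.b} and \eqref{e.G},
\[
2^{-n}\binom n{\lfloor n/2\rfloor}=\frac{\gamma}{\sqrt{2\lceil n/2\rceil+\frac12+o(1)}},
\qquad
2^{-n}G(n,t)=\frac{\gamma}{\sqrt{8t+10+o(1)}}.
\]
For large $t$, the first is strictly larger when $n\le8t+8$, and the second is strictly larger when $n\geq8t+9$. In each case of the theorem, the hyperplane it names has no $(0,1)$-vector of weight $w$.

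It is therefore enough to show that, for large $t$, every extremal hyperplane is \eqref{e.spike} or, when $w$ is odd, \eqref{e.even}. Take a sequence of counterexamples with $t\to\infty$. We may assume that the parity of $w$ is constant, and that the sequence is balanced or unbalanced.

Suppose first that $w$ is even and $n\geq5t$. If the sequence is balanced, then $e\geq3$ in Lemma \ref{l.bal}, so
\[
p(\ba)\le\frac{\gamma+o(1)}{\sqrt{10t}}<2^{-n}G(n,t).
\]
This is impossible. So the sequence is unbalanced, and Lemma \ref{l.spike} shows that the hyperplane is \eqref{e.spike}.

Now suppose that $w$ is odd, so that $p(\ba)\geq b(n)$. If the sequence is unbalanced, then $p(\ba)\le(\gamma+o(1))/\sqrt{4M}$, as in the proof of Theorem \ref{t.asym}. Hence $t\le M\le(\frac14+o(1))n$, and Lemma \ref{l.spike} applies again.

If the sequence is balanced, Lemma \ref{l.bal} forces $e=2$, and hence $s=n$. Lemma \ref{l.erdos}(i) then gives $p(\ba)\le b(n)$. So equality holds, and all $|a_i|$ are equal. If $\beta$ of the entries are negative, then $|Z(\ba)|=\binom n\beta$. Thus $\beta$ is $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$, and the hyperplane is \eqref{e.even}.
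\end{proof}

\section{Concluding Remarks and Further Questions}\label{s.conc}

Because we argued along subsequences, we have no explicit value for $t_0$. For any fixed $t$, however, the problem is essentially finite. Once $n\geq2t+2$, an extremal vector has $b(s)>\frac12b(2t+1)$, so its support is bounded in terms of $t$. It follows that $2^{-n}F(n,n-t)$ is constant for large $n$. Theorem \ref{t.exact} identifies this constant for all but finitely many $t$.

\begin{question}
Is $F(n,n-t)=G(n,t)$ for every $t$, provided $n$ is large enough in terms of $t$?
\end{question}

For even $w<4n/5$, we do not expect a single simple formula, since the constructions of Lemma \ref{l.lower} admit many small modifications. For instance, when $w\equiv2\pmod3$, a vector with entries $1$ and $-2$ stays admissible if one entry is replaced by $0$. When $w\equiv1\pmod3$, one entry may be replaced by $-1$ instead. Such changes do not affect the asymptotics, but an exact answer has to account for them.

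\begin{question}
Which hyperplanes are extremal for even $w<4n/5$? Can an extremal vector always be chosen so that all its positive entries are equal?
\end{question}

\begin{thebibliography}{9}

\bibitem{AAKsurvey}
R.~Ahlswede, H.~Aydinian, and L.~H. Khachatrian.
\newblock Extremal problems under dimension constraints.
\newblock {\em Discrete Mathematics}, 273:9--21, 2003.

\bibitem{AAKres}
R.~Ahlswede, H.~Aydinian, and L.~H. Khachatrian.
\newblock Forbidden $(0,1)$-vectors in hyperplanes of $\R^n$: the restricted case.
\newblock {\em Designs, Codes and Cryptography}, 29:17--28, 2003.

\bibitem{AAKunres}
R.~Ahlswede, H.~Aydinian, and L.~H. Khachatrian.
\newblock Forbidden $(0,1)$-vectors in hyperplanes of $\R^n$: the unrestricted case.
\newblock {\em Designs, Codes and Cryptography}, 37:151--167, 2005.

\bibitem{Bollobas}
B.~Bollob\'as.
\newblock {\em Combinatorics}.
\newblock Cambridge University Press, 1986.

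\bibitem{Erdos}
P.~Erd\H{o}s.
\newblock On a lemma of Littlewood and Offord.
\newblock {\em Bulletin of the American Mathematical Society}, 51:898--902, 1945.

\bibitem{Griggs}
J.~R. Griggs.
\newblock Concentrating subset sums at $k$ points.
\newblock {\em Bulletin of the Institute of Combinatorics and its Applications}, 20:65--74, 1997.

\bibitem{Halasz}
G.~Hal\'asz.
\newblock Estimates for the concentration function of combinatorial number theory and probability.
\newblock {\em Periodica Mathematica Hungarica}, 8:197--211, 1977.

\bibitem{MRS}
M.~Miller, I.~Roberts, and J.~Simpson.
\newblock Application of symmetric chains to an optimization problem in the security of statistical databases.
\newblock {\em Bulletin of the Institute of Combinatorics and its Applications}, 2:47--58, 1991.

\bibitem{Rogozin}
B.~A. Rogozin.
\newblock On the increase of dispersion of sums of independent random variables.
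\newblock {\em Theory of Probability and its Applications}, 6:97--99, 1961.

\end{thebibliography}

\end{document}
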